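\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{hyperref}
\allowdisplaybreaks[2]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oD}{\overline{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Optimal Page Curve: \\ Universal Bounds on the Entanglement of Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Page's formula, the entropy of a subsystem of a random pure state falls short of its maximum by an amount of order one near half the system size. We show that such a deficit is present in every pure state of $N$ qudits of fixed dimension $d$, once the entropy is averaged over the subsystems of a given size. For every R\'enyi entropy of order at least two, every prime power $d$, and even $N\to\infty$, we prove that the smallest possible deficit at size $N/2-x$ is
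\begin{equation*}
\ln q\,\sum_{l=1}^{\infty}\frac{(-1)^{l-1}}{q^{l}-1}\,q^{-lx-l(l-1)/2},\qquad q=d^{2}.
\end{equation*}
For the von Neumann entropy, we prove that this expression gives the smallest deficit up to a bounded factor that tends to one as $d$ grows. It is smaller than Page's deficit, so random states are not the most entangled ones. We also determine the asymptotics of the least average purity and of the largest fraction of maximally entangled balanced bipartitions.
\end{abstract}

\maketitle

\section{Background and the Main Results}
Let $|\psi\rangle$ be a pure state of $N$ qudits, each of dimension $d\geq2$. A subsystem $A\subset\{1,\dots,N\}$ of $k\leq N/2$ qudits and its complement $A^{c}$ have Hilbert space dimensions $m=d^{k}$ and $n=d^{N-k}$. Their entanglement is measured by the von Neumann and R\'enyi entropies of the reduced density matrix $\rho_{A}$,
\begin{equation}
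S_{1}=-\tr\rho_{A}\ln\rho_{A},\qquad S_{\alpha}=\frac{1}{1-\alpha}\ln\tr\rho_{A}^{\alpha}.
\end{equation}
These are at most $\ln m$ and do not increase with $\alpha$. For a Haar random state, the mean of $S_{1}$ is given by the formula of Page~\cite{Page,FK},
\begin{equation}\label{eq:page}
\psi_{0}(mn+1)-\psi_{0}(n)-\frac{m+1}{2n}=\ln m-\frac{m}{2n}+O\!\left(\frac{1}{mn}\right),
\end{equation}
where $\psi_{0}$ is the digamma function. The exact variance, conjectured by Vivo, Pato, and Oshanin~\cite{VPO} and proved by Wei~\cite{Wei}, is $O(n^{-2})$. Hence nearly all states follow the Page curve~(\ref{eq:page}), which has become the benchmark for highly entangled states~\cite{Review}. The higher moments~\cite{HW,Gersdorff} and the large deviations~\cite{NMV} have also been studied.

These results concern typical states. They leave open whether the term $m/2n$ is a feature of random states or a limitation on all states. A single bipartition can of course be maximally entangled, so the question is about all bipartitions at once. For any subsystem we define the deficit, and its average, by
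\begin{equation}
D_{\alpha}(A)=|A|\ln d-S_{\alpha}(\rho_{A}),\qquad \oD_{\alpha}(k)=\E_{k}\!\left[D_{\alpha}(A)\right].
\end{equation}
Here the state is fixed, and $\E_{k}$ is the uniform average over the subsystems of size $k$.

How small can $\oD_{\alpha}(k)$ be? This is the problem of maximal multipartite entanglement, studied by Higuchi-Sudbery~\cite{HS}, Scott~\cite{Scott}, and Facchi-Florio-Parisi-Pascazio~\cite{FFPP}, among others. States with zero deficit for all $k\leq N/2$ are called absolutely maximally entangled. For qubits they exist only when $N=2,3,5,6$~\cite{HS,Rains,HGS}, and for each $d$ they exist for only finitely many $N$~\cite{Scott}. These theorems do not prevent the deficit from tending to zero as $N$ grows. The least average purity $\tr\rho_{A}^{2}$ at $k=N/2$ is the ground state energy of the frustrated system of~\cite{FFPP,FFMPP}. It lies between the trivial bound $1/m$ and the Haar average, which is close to $2/m$~\cite{Lubkin}. The largest number of maximally mixed halves of an $N$-qubit state was bounded by Zhang-Ning-Shi-Zhang~\cite{ZNSZ} through Tur\'an's problem. To our knowledge, the large-$N$ value of none of these optima was known.

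Throughout, we write
\begin{equation}
q=d^{2},\qquad x=\frac{N}{2}-k,\qquad c=\frac{m}{n}=q^{-x},\qquad \varepsilon_{N}=\frac{(\ln N)^{3/2}}{\sqrt{N}}.
\end{equation}
The dimension $d$ is fixed as $N\to\infty$, and the constants in $O(\cdot)$ depend only on $d$. Define
\begin{equation}\label{eq:Delta}
\Delta(x)=\ln q\,\sum_{l=1}^{\infty}\frac{(-1)^{l-1}}{q^{l}-1}\,q^{-lx-l(l-1)/2}.
\end{equation}
For $x\geq0$ the terms alternate and decrease in size. Since $q\geq4$,
\begin{equation}\label{eq:beat}
0<\Delta(x)\leq\frac{\ln q}{q-1}\,c<\frac{c}{2}.
\end{equation}
Our first result identifies $\Delta(x)$ as the optimal deficit for all $\alpha\geq2$.

\begin{theorem}\label{th:1}
Let $N$ be even and $0\leq k\leq N/2$.

(a) Every pure state satisfies
\begin{equation}\label{eq:th1}
\oD_{\alpha}(k)\geq\Delta(x)-O(\varepsilon_{N}),\qquad 2\leq\alpha\leq\infty.
\end{equation}

(b) If $d$ is a prime power, there are stabilizer states, one for each even $N$, such that $\oD_{\alpha}(k)=\Delta(x)+o(1)$ uniformly in $k$ and in $1\leq\alpha\leq\infty$.
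\end{theorem}

The second result concerns the von Neumann entropy. Let
\begin{equation}\label{eq:kappa}
\kappa(Q)=\int_{0}^{1}\frac{1-t}{1+t(Q-1)}\dd t=\frac{Q\ln Q-Q+1}{(Q-1)^{2}}.
\end{equation}

\begin{theorem}\label{th:2}
Let $N$ be even or odd, and $0\leq k\leq N/2$.

(a) Every pure state satisfies
\begin{equation}\label{eq:th2}
\oD_{1}(k)\geq\left(\frac{\ln q}{q-1}-\frac{1}{q}\right)\frac{c}{1+\kappa(q)c/2}-O\!\left(\frac{\ln N}{N}\right).
\end{equation}

(b) If $x\to\infty$ and $x=o(N)$, then $\min_{\psi}\oD_{1}(k)=c^{1+o(1)}$.
\end{theorem}

Thus a correction of Page's order is present in every state, and the average deficit of the balanced bipartitions cannot tend to zero at fixed $d$. On the other hand, (\ref{eq:beat}) and Theorem~\ref{th:1}(b) show that Page's coefficient $1/2$ is not optimal. For qubits and large even $N$,
\begin{equation}
0.185<\min_{\psi}\oD_{1}(N/2)<0.440.
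\end{equation}
Further values are listed in Table~\ref{t:1}. The ratio of the main term of~(\ref{eq:th2}) to $\Delta(x)$ tends to one as $d\to\infty$, uniformly in $x$. For large prime powers $d$, the optimal von Neumann deficit is therefore asymptotic to $2c\,d^{-2}\ln d$. We do not determine its exact value at fixed $d$, nor the exact R\'enyi optimum when $N$ is odd or $d$ is not a prime power.

\begin{table}[t]
\caption{Limiting deficits for qubits at size $N/2-x$, rounded to three decimals.}\label{t:1}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $x=0$ & $x=1$ & $x=2$\\ \hline
Haar random states, $\alpha=2$ & $0.693$ & $0.223$ & $0.061$\\
Haar random states, $\alpha=1$ & $0.500$ & $0.125$ & $0.031$\\
$\Delta(x)$: optimal for $\alpha\geq2$, attainable for $\alpha=1$ & $0.439$ & $0.114$ & $0.029$\\
Lower bound~(\ref{eq:th2}) for $\alpha=1$ & $0.186$ & $0.051$ & $0.013$
\end{tabular}
\end{ruledtabular}
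\end{table}

The third result gives the asymptotic solution of the two other extremal problems mentioned above.

\begin{theorem}\label{th:3}
(a) For $N$ even or odd and $0\leq k\leq N/2$,
\begin{equation}\label{eq:th3a}
\min_{\psi}\E_{k}\!\left[\tr\rho_{A}^{2}\right]=\left(\frac{1}{m}+\frac{1}{n}\right)\left(1+O(\varepsilon_{N})\right).
\end{equation}

(b) For even $N$ and any pure state, the fraction of subsystems of size $N/2$ that are maximally mixed is at most
\begin{equation}\label{eq:th3b}
\prod_{l=1}^{\infty}\left(1-q^{-l}\right)+O(\varepsilon_{N}).
\end{equation}
If $d$ is a prime power, the product is attained in the limit. For qubits it equals $0.6885\ldots$
\end{theorem}

In particular, Haar random states asymptotically minimize the average purity, although they do not maximize the average of $S_{\alpha}$ for any $\alpha\geq1$ when $d$ is a prime power and $N$ is even.

The proofs are arranged as follows. In Sec.~\ref{sec:renyi}, we bound the change of purity under the removal of a random qudit. We then compare successive removals with the kernel of a random matrix over a finite field, which gives the bounds in Theorems~\ref{th:1} and~\ref{th:3}. The von Neumann entropy needs a different argument, given in Sec.~\ref{sec:vN}. In Sec.~\ref{sec:codes}, we show that self-dual codes over the field $\F_{q}$ attain the bounds. The Appendix contains the summation identities and the construction of the comparison functions.

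\section{Bounds on R\'enyi Entropies}\label{sec:renyi}
\subsection{Purity Relation}
Let $\mathcal{P}_{a}$ be the set of the $q$ Weyl (generalized Pauli) operators on the qudit $a$, including the identity $I$. Let $\mathcal{P}_{T}$ be the set of their tensor products over a set $T$ of qudits. These unitaries form an orthogonal operator basis. As in the theory of quantum weight enumerators~\cite{SL,Rains,Scott}, expanding $\rho_{A}$ in this basis gives
\begin{equation}\label{eq:Z}
Z(A):=d^{|A|}\tr\rho_{A}^{2}=\sum_{T\subset A}\omega_{T},\qquad \omega_{T}=\sum_{\operatorname{supp}P=T}\left|\langle\psi|P|\psi\rangle\right|^{2}.
\end{equation}
We have $D_{2}(A)=\ln Z(A)$, $\omega_{T}\geq0$, and $\omega_{\emptyset}=1$. Hence $Z$ is at least one and is monotone under inclusion. Since $\rho_{A}$ and $\rho_{A^{c}}$ have the same purity, $Z(A)=q^{|A|-N/2}Z(A^{c})$. Consequently, for $a\in A$,
\begin{equation}\label{eq:range}
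Z(A)\geq q^{|A|-N/2},\qquad \max\{1,Z(A)/q\}\leq Z(A\setminus a)\leq Z(A).
\end{equation}

For $|A|=k$, let
\begin{equation}
R(A)=\sum_{T\subset A}\omega_{T}\left(\frac{|T|}{k}-1+\frac{1}{q}\right)_{+},
\end{equation}
where $y_{+}=\max\{y,0\}$. Separating the term $T=\emptyset$, we obtain
\begin{equation}\label{eq:drift}
\frac{1}{k}\sum_{a\in A}Z(A\setminus a)=\sum_{T\subset A}\omega_{T}\left(1-\frac{|T|}{k}\right)\geq1+\frac{Z(A)-1}{q}-R(A).
\end{equation}
The starting point of the proof is that $R$ is negligible, whatever the state.

\begin{lemma}\label{le:1}
There is $\eta=O\big(\sqrt{\ln N/N}\big)$ such that, for every pure state and $N/4\leq k\leq3N/4$,
\begin{equation}
\E_{k}\!\left[R/Z\right]\leq\eta,\qquad \E_{k}\!\left[R\right]\leq\eta\,\E_{k}\!\left[Z\right].
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $L=\lceil\sqrt{N\ln N}\,\rceil$. Since $R\leq Z$, we may take $N$ so large that $L<N/4q$. Call $T$ heavy if $|T|\geq(1-1/q)k+2L$, and let $Z_{\rm h}(A)$ be the part of the sum~(\ref{eq:Z}) over heavy sets. Then
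\begin{equation}\label{eq:Rh}
R(A)\leq\frac{2L}{k}Z(A)+Z_{\rm h}(A).
\end{equation}
We generate a uniform set $A$ of size $k$ by choosing a uniform set $A'$ of size $k+L$ and deleting $L$ of its elements at random. A given heavy set $T\subset A'$ stays inside $A$ with probability at most
\begin{equation}
\left(\frac{k+L-|T|}{k+L}\right)^{L}\leq\left(\frac{1}{q}-\frac{L}{k}\right)^{L}\leq q^{-L}{\rm e}^{-qL^{2}/k}\leq\frac{q^{-L}}{N}.
\end{equation}
Thus the mean of $Z_{\rm h}(A)$, conditional on $A'$, is at most $q^{-L}Z(A')/N$. By~(\ref{eq:range}), every possible $A$ satisfies $Z(A)\geq q^{-L}Z(A')$. It follows that $\E_{k}[Z_{\rm h}/Z]\leq1/N$ and $\E_{k}[Z_{\rm h}]\leq\E_{k}[Z]/N$. By~(\ref{eq:Rh}), the lemma holds with $\eta=(8L+1)/N$. \hfill$\square$

\subsection{Comparison with a Random Matrix over $\F_{q}$}
Consider the Markov chain on the nonnegative integers that stays at $i$ with probability $q^{-i}$ and otherwise moves to $i-1$. When $q$ is a prime power, it describes the dimension of the kernel of a matrix over $\F_{q}$ as uniformly random rows are added. Let $v_{j}(i)$ be its mean position after $j$ steps from $i$, so that
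\begin{equation}\label{eq:v}
v_{0}(i)=i,\qquad v_{j+1}(i)=q^{-i}v_{j}(i)+\left(1-q^{-i}\right)v_{j}(i-1).
\end{equation}
Here and below, a term with the factor $1-q^{-i}$ is omitted when $i=0$.

In the variable $z=q^{i}$, this chain jumps to an endpoint of the interval allowed by~(\ref{eq:range}), and its mean after one step is $1+(z-1)/q$, as in~(\ref{eq:drift}). Since the logarithm is concave, this is the best choice for a single step. The next lemma shows that it remains the best choice over any number of steps, even though $Z$ need not be a power of $q$. It is an instance of the Bellman function method for martingale inequalities~\cite{Burkholder}, and it is proved in the Appendix.

\begin{lemma}\label{le:2}
There are nondecreasing functions $V_{0},V_{1},\dots$ on $[1,\infty)$ with $V_{0}(z)\leq\log_{q}z$ and $V_{j}(q^{i})=v_{j}(i)$ that have the following property. For each $j\geq0$ and $z\geq1$, there is $\zeta\in[0,3/z]$ such that
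\begin{equation}\label{eq:bell}
V_{j}(y)\geq V_{j+1}(z)+\zeta\left(y-1-\frac{z-1}{q}\right)\quad\text{whenever}\quad\max\{1,z/q\}\leq y\leq z.
\end{equation}
\end{lemma}

We apply~(\ref{eq:bell}) with $z=Z(A)$ and $y=Z(A\setminus a)$, as permitted by~(\ref{eq:range}). Averaging over $a\in A$ and using~(\ref{eq:drift}) gives
\begin{equation}
\frac{1}{|A|}\sum_{a\in A}V_{j}\big(Z(A\setminus a)\big)\geq V_{j+1}\big(Z(A)\big)-\frac{3R(A)}{Z(A)}.
\end{equation}
By Lemma~\ref{le:1}, for $N/4\leq k\leq3N/4$,
\begin{equation}\label{eq:step}
\E_{k-1}\!\left[V_{j}(Z)\right]\geq\E_{k}\!\left[V_{j+1}(Z)\right]-3\eta.
\end{equation}

From now on let $J=\lceil\ln N\rceil$, so that $q^{-J}\leq1/N$ and $J\eta=O(\varepsilon_{N})$. Let $N$ be even. If $x>J$, then~(\ref{eq:th1}) is immediate from~(\ref{eq:beat}). If $x\leq J$, we use~(\ref{eq:step}) $J+x$ times to pass from size $k$ to size $N/2+J$. At that size $Z\geq q^{J}$ by~(\ref{eq:range}), and therefore
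\begin{equation}\label{eq:Dv}
\frac{\oD_{2}(k)}{\ln q}\geq\E_{k}\!\left[V_{0}(Z)\right]\geq v_{J+x}(J)-6J\eta.
\end{equation}

It remains to calculate $v_{J+x}(J)$. Define
\begin{equation}\label{eq:I}
I_{0}(h)=1,\qquad I_{l}(h)=\prod_{r=0}^{l-1}\left(q^{h}-q^{r}\right).
\end{equation}
For $i\geq1$ we have $(q^{i}-1)I_{l}(i-1)=(q^{i-l}-1)I_{l}(i)$, and hence
\begin{equation}
q^{-i}I_{l}(i)+\left(1-q^{-i}\right)I_{l}(i-1)=q^{-l}I_{l}(i).
\end{equation}
This also holds for $i=0$. Each step of the chain therefore multiplies the mean of $I_{l}$ by $q^{-l}$. The identity~(\ref{eq:sum1}) of the Appendix now gives
\begin{equation}
v_{J+x}(J)=\sum_{l=1}^{\infty}\frac{(-1)^{l-1}}{q^{l}-1}\,q^{-lx-l(l-1)/2}\prod_{r=0}^{l-1}\left(1-q^{r-J}\right).
\end{equation}
The last product lies between $1-q^{l-J}$ and $1$, so $v_{J+x}(J)\ln q=\Delta(x)+O(q^{-J})$. Inserting this into~(\ref{eq:Dv}) proves~(\ref{eq:th1}) for $\alpha=2$. Since $D_{\alpha}\geq D_{2}$ for $\alpha\geq2$, Theorem~\ref{th:1}(a) follows.

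\subsection{Average Purity and Maximally Mixed Halves}\label{sec:pur}
Let $z_{k}=\E_{k}[Z]$. By~(\ref{eq:drift}) and Lemma~\ref{le:1}, for $N/4\leq k\leq3N/4$,
\begin{equation}
z_{k-1}-1\geq\left(\frac{1}{q}-\eta\right)\left(z_{k}-1\right)-\eta.
\end{equation}
Suppose that $x\leq J$ and that $N$ is large, of either parity. Iterating $J$ times, starting from $z_{k+J}\geq q^{J-x}$, we obtain
\begin{equation}
z_{k}-1\geq(1-q\eta)^{J}\left(q^{-x}-q^{-J}\right)-J\eta=c-O(\varepsilon_{N}).
\end{equation}
For $x>J$ the same conclusion follows from $z_{k}\geq1$. Since $z_{k}=m\,\E_{k}[\tr\rho_{A}^{2}]$, this is the lower bound in~(\ref{eq:th3a}). The upper bound follows from Lubkin's formula $(m+n)/(mn+1)$ for the Haar average of the purity~\cite{Lubkin}. This proves Theorem~\ref{th:3}(a).

Now let $N$ be even, and let $p_{i}$ be the fraction of the sets of size $N/2+i$ with $Z=q^{i}$. Then $p_{0}$ is the fraction of maximally mixed halves. Let $|A|=N/2+i$ with $1\leq i\leq J$, and let $f$ be the fraction of $a\in A$ with $Z(A\setminus a)=q^{i-1}$. By~(\ref{eq:range}), $f=0$ unless $Z(A)=q^{i}$. In the latter case, (\ref{eq:range}) and~(\ref{eq:drift}) give
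\begin{equation}
fq^{i-1}+(1-f)q^{i}\geq1+\frac{q^{i}-1}{q}-R(A),
\end{equation}
so that $f\leq1-q^{-i}+2R(A)/Z(A)$. Averaging over $A$ yields $p_{i-1}\leq(1-q^{-i})p_{i}+2\eta$. Iterating from $p_{J}\leq1$ proves the bound~(\ref{eq:th3b}).

\section{Bounds on von Neumann Entropy}\label{sec:vN}
A few large eigenvalues can change the purity while hardly changing the von Neumann entropy, so Theorem~\ref{th:2} does not follow from Sec.~\ref{sec:renyi}. We work instead with the bounded operators $\rho(\rho+s)^{-1}$, $s>0$. In this section, $\|\cdot\|$ is the Hilbert-Schmidt norm.

\subsection{Entropy Relation}
\begin{lemma}\label{le:3}
Let $B$ be a subsystem, $G=B^{c}$, and $T$ a nonempty subset of $G$. With $F=\rho_{G}(\rho_{G}+s)^{-1}$,
\begin{equation}\label{eq:rel}
D_{1}(B\cup T)-D_{1}(B)\geq\kappa\big(q^{|T|}\big)\int_{0}^{\infty}\sum_{P\in\mathcal{P}_{T}\setminus\{I\}}\tr\left(FPFP^{\dag}\right)\dd s.
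\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $Q=q^{|T|}$, $\rho=\rho_{B\cup T}$, $\sigma=\rho_{B}\otimes I/d^{|T|}$, and $Y=\rho-\sigma$. The left side of~(\ref{eq:rel}) is the relative entropy $\tr\rho(\ln\rho-\ln\sigma)$. Since $\sigma=Q^{-1}\sum_{P\in\mathcal{P}_{T}}P\rho P^{\dag}$, we have $\rho\leq Q\sigma$, and we may restrict to the support of $\sigma$.

We first recall an estimate of Gao and Rouz\'e~\cite{GR}, with its proof. By Taylor's formula,
\begin{equation}
\tr\rho(\ln\rho-\ln\sigma)=\int_{0}^{1}(1-t)\,\chi(\sigma+tY)\dd t,
\end{equation}
where
\begin{equation}
\chi(\tau)=\int_{0}^{\infty}\tr\left(Y(\tau+s)^{-1}Y(\tau+s)^{-1}\right)\dd s.
\end{equation}
The function $\chi$ is nonincreasing in the operator order and homogeneous of degree $-1$. Since $\sigma+tY\leq(1+t(Q-1))\sigma$, the definition~(\ref{eq:kappa}) shows that the relative entropy is at least $\kappa(Q)\chi(\sigma)$.

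To calculate $\chi(\sigma)$, take a Schmidt decomposition $|\psi\rangle=\sum_{\mu}\sqrt{\lambda_{\mu}}\,|\mu^{B}\rangle|\mu^{G}\rangle$. Then
\begin{equation}
Y=d^{-|T|}\sum_{P\in\mathcal{P}_{T}\setminus\{I\}}M_{P}\otimes P^{\dag},\qquad \langle\mu^{B}|M_{P}|\nu^{B}\rangle=\sqrt{\lambda_{\mu}\lambda_{\nu}}\,\langle\nu^{G}|P|\mu^{G}\rangle.
\end{equation}
Using the orthogonality of the Weyl operators and rescaling $s$, we find
\begin{equation}
\chi(\sigma)=\sum_{P\in\mathcal{P}_{T}\setminus\{I\}}\sum_{\mu,\nu}\int_{0}^{\infty}\frac{\lambda_{\mu}\lambda_{\nu}\left|\langle\nu^{G}|P|\mu^{G}\rangle\right|^{2}}{(\lambda_{\mu}+s)(\lambda_{\nu}+s)}\dd s,
\end{equation}
which is the integral in~(\ref{eq:rel}). \hfill$\square$

\medskip
Every term in~(\ref{eq:rel}) is nonnegative, so $\oD_{1}(k)$ is nondecreasing in $k$. We also need to control $\tr F$. With $m_{B}=d^{|B|}$, let
\begin{equation}\label{eq:theta}
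\theta(B)=\int_{0}^{\infty}\frac{\tr F}{1+m_{B}s}\dd s=\sum_{\mu}\lambda_{\mu}\frac{\ln(m_{B}\lambda_{\mu})}{m_{B}\lambda_{\mu}-1}.
\end{equation}
The logarithmic mean of $1$ and $y$ lies between their geometric and arithmetic means. This is equivalent to $1-\frac{1}{2}\ln y\leq\ln y/(y-1)\leq y^{-1/2}$. Since $\sum_{\mu}\sqrt{\lambda_{\mu}/m_{B}}\leq1$, we obtain
\begin{equation}\label{eq:thb}
1-\frac{1}{2}D_{1}(B)\leq\theta(B)\leq1.
\end{equation}
Finally, by the Cauchy-Schwarz inequality, any nonnegative function $\varphi$ satisfies
\begin{equation}\label{eq:CS}
\int_{0}^{\infty}\varphi(s)^{2}\dd s\geq m_{B}\left(\int_{0}^{\infty}\frac{\varphi(s)}{1+m_{B}s}\dd s\right)^{2}.
\end{equation}

\subsection{Calculations near Half the System Size}
The idea, as in the Welch bound~\cite{Welch}, is that many positive operators of large trace cannot be nearly orthogonal to each other. Let $2\leq k\leq N/2$, and fix $B$ of size $k-2$. Its complement $G$ has size $g=N-k+2\geq N/2$. For $a\in G$, the map
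\begin{equation}
\Phi_{a}(M)=\frac{1}{q}\sum_{P\in\mathcal{P}_{a}}PMP^{\dag}=(\tr_{a}M)\otimes\frac{I}{d}
\end{equation}
is an orthogonal projection on the space of operators on $G$, and these projections commute. Define
\begin{equation}
U_{a}=q\,\Phi_{a}(\rho_{G})=d\,\rho_{G\setminus a}\otimes I,\qquad F_{a}=U_{a}(U_{a}+s)^{-1},\qquad W_{a}=F_{a}-F,
\end{equation}
where $F=\rho_{G}(\rho_{G}+s)^{-1}$. Since $U_{a}\geq\rho_{G}$ and $y/(y+s)$ is operator monotone, $0\leq W_{a}\leq F_{a}$.

For distinct $a,b\in G$, we apply Lemma~\ref{le:3} to the subsystem $B\cup a$ with $T=\{b\}$. The trace over the qudit $a$ and the rescaling of $s$ each contribute a factor $1/d$, and we obtain
\begin{equation}\label{eq:ab}
D_{1}(B\cup\{a,b\})-D_{1}(B\cup a)\geq\kappa(q)\int_{0}^{\infty}\left(\|\Phi_{b}F_{a}\|^{2}-\frac{1}{q}\|F_{a}\|^{2}\right)\dd s.
\end{equation}
We estimate the two terms of the integrand in turn. Angular brackets denote the average over $a\in G$, or over ordered pairs of distinct $a,b\in G$.

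\subsubsection{Estimating the integrand}
Since $\Phi_{a}F_{a}=F_{a}$ and $\Phi_{b}F_{b}=F_{b}$,
\begin{equation}
\tr F_{a}F_{b}=\tr\big((\Phi_{b}F_{a})(\Phi_{a}F_{b})\big)\leq\frac{1}{2}\left(\|\Phi_{b}F_{a}\|^{2}+\|\Phi_{a}F_{b}\|^{2}\right).
\end{equation}
Averaging, we obtain
\begin{equation}\label{eq:first}
\left\langle\|\Phi_{b}F_{a}\|^{2}\right\rangle\geq\tr F^{2}+2\left\langle\tr FW_{a}\right\rangle+\left\langle\tr W_{a}W_{b}\right\rangle.
\end{equation}

For the second term, put $X=\rho_{G}/s$, so that $XF=FX=X-F$. We have $F_{a}^{2}=s^{-1}U_{a}(F_{a}-F_{a}^{2})$, and $F_{a}$ commutes with all of $\mathcal{P}_{a}$. Therefore
\begin{align}
\frac{1}{q}\|F_{a}\|^{2}&=\tr X\left(F_{a}-F_{a}^{2}\right)\nonumber\\
&=\tr X\left(F-F^{2}+W_{a}-FW_{a}-W_{a}F-W_{a}^{2}\right)\nonumber\\
&=\tr F^{2}+2\tr FW_{a}-\tr XW_{a}-\tr XW_{a}^{2}\nonumber\\
&\leq\tr F^{2}+2\tr FW_{a}.\label{eq:second}
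\end{align}
By~(\ref{eq:first}) and~(\ref{eq:second}), the averaged integrand in~(\ref{eq:ab}) is at least $\langle\tr W_{a}W_{b}\rangle$. This quantity is nonnegative, so expanding $\|\langle W_{a}\rangle\|^{2}$ gives
\begin{equation}\label{eq:welch}
\left\langle\tr W_{a}W_{b}\right\rangle\geq\left\|\langle W_{a}\rangle\right\|^{2}-\frac{1}{g}\left\langle\|W_{a}\|^{2}\right\rangle\geq d^{-g}\left\langle\tr W_{a}\right\rangle^{2}-\frac{1}{g}\left\langle\|F_{a}\|^{2}\right\rangle.
\end{equation}

We now integrate over $s$. First, $\int_{0}^{\infty}\|F_{a}\|^{2}\dd s=\tr U_{a}=q$. Second, by~(\ref{eq:theta}) and~(\ref{eq:thb}),
\begin{equation}\label{eq:trW}
\int_{0}^{\infty}\frac{\tr W_{a}}{1+m_{B}s}\dd s=q\,\theta(B\cup a)-\theta(B)\geq q\left(1-\frac{1}{q}-\frac{1}{2}D_{1}(B\cup a)\right).
\end{equation}
We insert~(\ref{eq:welch}) into~(\ref{eq:ab}), and use~(\ref{eq:CS}), (\ref{eq:trW}), and $q^{2}m_{B}d^{-g}=q^{k-N/2}$. Averaging over $B$ with Jensen's inequality, we arrive at the recurrence
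\begin{equation}\label{eq:rec}
\oD_{1}(k)-\oD_{1}(k-1)\geq\kappa(q)\,q^{k-N/2}\left(1-\frac{1}{q}-\frac{1}{2}\oD_{1}(k-1)\right)_{+}^{2}-\frac{2q\kappa(q)}{N}.
\end{equation}

\subsubsection{Solving the recurrence}
The bound~(\ref{eq:th2}) is trivial if $k\leq J$ or if $\oD_{1}(k)\geq1$, so we exclude these cases. The numbers $u_{l}=1-1/q-\oD_{1}(l)/2$, $l\leq k$, are then nonincreasing and lie in $[1/4,1-1/q]$. Dividing~(\ref{eq:rec}) at size $l$ by $2u_{l}u_{l-1}$ gives
\begin{equation}
\frac{1}{u_{l}}-\frac{1}{u_{l-1}}\geq\frac{\kappa(q)}{2}\,q^{l-N/2}-O\!\left(\frac{1}{N}\right).
\end{equation}
Summing over $k-J<l\leq k$, we obtain
\begin{equation}
\frac{1}{u_{k}}\geq\frac{q}{q-1}\left(1+\frac{\kappa(q)c}{2}\right)-O\!\left(\frac{\ln N}{N}\right).
\end{equation}
Since $(1-1/q)\kappa(q)=\ln q/(q-1)-1/q$, this rearranges to~(\ref{eq:th2}) and proves Theorem~\ref{th:2}(a).

\subsection{Calculations away from Half the System Size}
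Let $x\to\infty$ with $x=o(N)$. Fix $\delta\in(0,1)$ and put $r=\lceil\delta x\rceil$. Take $B$ of size $k-2r$, with complement $G$ of size $g=N-k+2r$, and let $F$ be as in Lemma~\ref{le:3}. The number $K$ of Weyl operators supported on exactly $r$ qudits of $G$ satisfies $K\geq(N/2r)^{r}$. Choose two of them, $P_{1}$ and $P_{2}$, independently and uniformly. Then
\begin{equation}
d^{-g}(\tr F)^{2}\leq\big\|\E\big[P_{1}FP_{1}^{\dag}\big]\big\|^{2}=\E\big[\tr\big(FP_{1}^{\dag}P_{2}FP_{2}^{\dag}P_{1}\big)\big].
\end{equation}
Enlarge the union of the two supports at random to a set $T\subset G$ of size $2r$. By symmetry, $T$ is uniformly distributed. If $P_{1}\neq P_{2}$, then $P_{1}^{\dag}P_{2}$ belongs to $\mathcal{P}_{T}\setminus\{I\}$ up to a phase. Hence
\begin{equation}
d^{-g}(\tr F)^{2}\leq\frac{\tr F^{2}}{K}+\E\Bigg[\sum_{P\in\mathcal{P}_{T}\setminus\{I\}}\tr\left(FPFP^{\dag}\right)\Bigg].
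\end{equation}
We integrate over $s$ and apply~(\ref{eq:rel}), (\ref{eq:thb}), and~(\ref{eq:CS}). Here $\int_{0}^{\infty}\tr F^{2}\dd s=1$, $m_{B}d^{-g}=cq^{-2r}$, and $\kappa(Q)\geq1/2Q$. Averaging over $B$ gives
\begin{equation}
\oD_{1}(k)\geq\frac{q^{-2r}}{2}\left(cq^{-2r}\left(1-\frac{1}{2}\oD_{1}(k-2r)\right)_{+}^{2}-\frac{1}{K}\right).
\end{equation}
Since $(\ln K)/x\to\infty$, we have $1/K\leq cq^{-2r}/8$ for large $N$. Thus either $\oD_{1}(k)\geq1$ or $\oD_{1}(k)\geq cq^{-4r}/16$. As $\delta$ is arbitrary, $\min_{\psi}\oD_{1}(k)\geq c^{1+o(1)}$. Conversely, $D_{1}\leq\ln Z\leq Z-1$, and the Haar average of $Z-1$ is at most $c$ by Lubkin's formula. This completes the proof of Theorem~\ref{th:2}.

\section{States Attaining the Bounds}\label{sec:codes}
Let $d$ be a prime power and $N$ be even. The entanglement of uniformly random stabilizer states was studied in~\cite{DP,SLe}. Section~\ref{sec:renyi} suggests a smaller family, in which $Z$ takes only the values $q^{i}$. Such states come from codes that are linear over $\F_{q}$.

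We equip $\F_{q}^{N}$ with the Hermitian form $\sum_{a}y_{a}z_{a}^{d}$. A self-dual code is a totally isotropic subspace $\mathcal{C}$ of dimension $N/2$, and such codes exist for every even $N$. By the stabilizer construction~\cite{CRSS,KKKS}, $\mathcal{C}$ determines a pure state whose stabilizer group is in support-preserving bijection with $\mathcal{C}$. Its reduced density matrix $\rho_{A}$ is $d^{-|A|}$ times the sum of the stabilizers supported in $A$. If $h(A)$ is the dimension of the subcode supported in $A$, then $\rho_{A}$ is proportional to a projection of rank $d^{|A|}q^{-h(A)}$. Therefore, for every $\alpha$,
\begin{equation}\label{eq:flat}
D_{\alpha}(A)=h(A)\ln q.
\end{equation}

Choose $\mathcal{C}$ uniformly among the self-dual codes. We calculate the mean of $I_{l}(h(A))$, which by~(\ref{eq:I}) counts the linearly independent $l$-tuples of codewords supported in $A$. Two facts on nondegenerate Hermitian spaces over $\F_{q}$ are needed~\cite{Taylor}. First, by Witt's theorem, the unitary group acts transitively on the independent $l$-tuples that span a totally isotropic subspace. Second, the number of nonzero isotropic vectors in dimension $r\geq2$ is
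\begin{equation}\label{eq:iota}
\iota(r)=\left(d^{r}-(-1)^{r}\right)\left(d^{r-1}-(-1)^{r-1}\right).
\end{equation}
We put $\iota(r)=0$ for $r\leq1$.

Suppose that the first $t$ vectors of such a tuple in dimension $r$ span $\mathcal{W}$. The next vector is any lift of a nonzero isotropic vector of $\mathcal{W}^{\perp}/\mathcal{W}$. The number of tuples is therefore $\prod_{t=0}^{l-1}q^{t}\iota(r-2t)$. Each code contains $I_{l}(N/2)$ tuples, and by transitivity all tuples are equally likely to lie in $\mathcal{C}$. For $|A|=k$ and $l\leq N/2$, it follows that
\begin{equation}\label{eq:mom}
\E_{\mathcal{C}}\!\left[I_{l}(h(A))\right]=I_{l}(N/2)\prod_{t=0}^{l-1}\frac{\iota(k-2t)}{\iota(N-2t)}.
\end{equation}
For $l>N/2$ the mean is zero. By~(\ref{eq:iota}), the ratio $\iota(r)/d^{2r-1}$ lies in $[3/4,3/2]$ for $r\geq2$ and tends to one. Hence~(\ref{eq:mom}) is at most $2^{l}$ for $k\leq N/2$, and it tends to $q^{-lx}$ for fixed $l$ and $x$. By dominated convergence and the identities~(\ref{eq:sum1})--(\ref{eq:sum3}),
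\begin{equation}\label{eq:lim}
\E_{\mathcal{C}}\!\left[h(A)\right]\to\frac{\Delta(x)}{\ln q},\qquad\text{and, for }x=0,\qquad \mathbb{P}_{\mathcal{C}}\big(h(A)=0\big)\to\prod_{l=1}^{\infty}\left(1-q^{-l}\right).
\end{equation}

By the second limit, some sequence of codes attains the bound~(\ref{eq:th3b}). This completes the proof of Theorem~\ref{th:3}.

By the first limit and~(\ref{eq:flat}), the mean of $\oD_{2}(N/2-x)$ over the codes tends to $\Delta(x)$. Every code obeys the lower bound~(\ref{eq:th1}), so $\oD_{2}(N/2-x)\to\Delta(x)$ in probability for each fixed $x$. This deficit is nonnegative and nonincreasing in $x$, and $\Delta(x)\to0$ as $x\to\infty$. Hence $\max_{k\leq N/2}|\oD_{2}(k)-\Delta(N/2-k)|$ also tends to zero in probability. In view of~(\ref{eq:flat}), all but a vanishing fraction of the self-dual codes provide the states of Theorem~\ref{th:1}(b). This completes the proof of Theorem~\ref{th:1}.

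\appendix*
\section{Identities and Comparison Functions Used in Sections~\ref{sec:renyi} and~\ref{sec:codes}}
\subsection*{Summation Identities}
For an integer $h\geq0$, with $I_{l}$ as in~(\ref{eq:I}),
\begin{align}
\sum_{l=1}^{\infty}\frac{(-1)^{l-1}q^{-l(l-1)/2}}{q^{l}-1}\,I_{l}(h)&=h,\label{eq:sum1}\\
\sum_{l=0}^{\infty}\frac{(-1)^{l}I_{l}(h)}{\prod_{r=1}^{l}(q^{r}-1)}&=\delta_{h,0},\label{eq:sum2}\\
\sum_{l=0}^{\infty}\frac{(-1)^{l}}{\prod_{r=1}^{l}(q^{r}-1)}&=\prod_{r=1}^{\infty}\left(1-q^{-r}\right).\label{eq:sum3}
\end{align}
The first two sums terminate at $l=h$. The formula~(\ref{eq:sum2}) is a case of the finite $q$-binomial theorem, and~(\ref{eq:sum3}) is due to Euler~\cite{Andrews}. The formula~(\ref{eq:sum1}) is also classical and can be checked as follows. Both sides vanish at $h=0$. Since $I_{l}(h+1)-I_{l}(h)=q^{h}(q^{l}-1)I_{l-1}(h)$, the increment of the left side is
\begin{equation}
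\sum_{l=0}^{\infty}q^{h-l}t_{l},\qquad t_{l}=(-1)^{l}q^{-l(l-1)/2}I_{l}(h).
\end{equation}
As $q^{h-l}t_{l}=t_{l}-t_{l+1}$, the increment equals $t_{0}=1$.

\subsection*{Proof of Lemma~\ref{le:2}}
\subsubsection*{Construction}
Let $\ell_{j}$ be the function on $[1,\infty)$ that is affine on each interval $\mathcal{I}_{i}=[q^{i},q^{i+1}]$ and satisfies $\ell_{j}(q^{i})=v_{j}(i)$. For $i\geq0$, put
\begin{equation}
e_{j}(i)=v_{j}(i+1)-v_{j}(i),\qquad \gamma_{j}(i)=\frac{q\,e_{j}(i)-e_{j}(i+1)}{q-1}.
\end{equation}
The slope of $\ell_{j}$ on $\mathcal{I}_{i}$ is $q^{-i}e_{j}(i)/(q-1)$. At the point $q^{i}$, $i\geq1$, the slope drops by $q^{-i}\gamma_{j}(i-1)$. From~(\ref{eq:v}) we have $e_{0}=\gamma_{0}=1$ and
\begin{align}
e_{j+1}(i)&=q^{-i-1}e_{j}(i)+\left(1-q^{-i}\right)e_{j}(i-1),\\
\gamma_{j+1}(i)&=q^{-i-2}\gamma_{j}(i)+\left(1-q^{-i}\right)\gamma_{j}(i-1).\label{eq:gam}
\end{align}
Thus $e_{j}$ and $\gamma_{j}$ take values in $[0,1]$. If $\gamma_{j}(i+1)\leq q^{2}\gamma_{j}(i)$ for all $i$, then~(\ref{eq:gam}) gives
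\begin{equation}\label{eq:diag}
\gamma_{j+1}(i+1)\leq\gamma_{j}(i)\leq q^{2}\gamma_{j+1}(i),\qquad i\geq0.
\end{equation}
By induction, (\ref{eq:diag}) holds for all $j$.

The functions $\ell_{j}$ need a concave correction between consecutive powers of $q$. Let
\begin{equation}
w(u)=q+1-u-\frac{q}{u},\qquad \beta=\frac{1}{q(q-2)}.
\end{equation}
The function $w$ is concave and nonnegative on $[1,q]$, and it vanishes at both endpoints. We define
\begin{equation}\label{eq:V}
V_{j}(q^{i}u)=\ell_{j}(q^{i}u)+\beta q^{-i}\gamma_{j}(i)\,w(u),\qquad 1\leq u\leq q,\quad i\geq0.
\end{equation}
Clearly $V_{j}$ is continuous and $V_{j}(q^{i})=v_{j}(i)$. Since $q\geq4$,
\begin{equation}\label{eq:num}
\beta(q-1)<1,\qquad \frac{1}{q-1}+\beta(q-1)\leq\frac{17}{6q}<\frac{1}{\ln q}.
\end{equation}
The last inequality holds because $q/\ln q\geq4/\ln4>2.88>17/6$.

\subsubsection*{The bound on $V_{0}$}
By~(\ref{eq:V}), it suffices to show that
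\begin{equation}
H(u)=\log_{q}u-\frac{u-1}{q-1}-\beta w(u)
\end{equation}
is nonnegative on $[1,q]$. By~(\ref{eq:num}), the quadratic polynomial
\begin{equation}
u^{2}H'(u)=-\left(\frac{1}{q-1}-\beta\right)u^{2}+\frac{u}{\ln q}-\beta q
\end{equation}
is concave and is positive at $u=1$. Hence $H$ first increases and then decreases on $[1,\infty)$. Since $H(1)=H(q)=0$, the claim follows.

\subsubsection*{Monotonicity}
Fix $i\geq1$. Let $\widetilde{V}$ equal $V_{j}$ on $\mathcal{I}_{i-1}$ and $\ell_{j}$ on $\mathcal{I}_{i}$, so that $\widetilde{V}\leq V_{j}$. Since $w'(q)=-(q-1)/q$, the slope of $\widetilde{V}$ drops at $q^{i}$ by
\begin{equation}
q^{-i}\gamma_{j}(i-1)\left(1-\beta(q-1)q^{1-i}\right)\geq0.
\end{equation}
Hence $\widetilde{V}$ is concave on $\mathcal{I}_{i-1}\cup\mathcal{I}_{i}$. Its final slope is nonnegative, so it is nondecreasing. As $i$ is arbitrary, $V_{j}$ is nondecreasing.

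\subsubsection*{The inequality~(\ref{eq:bell}) for $z\geq q$}
Write $z=q^{i}u$ with $i\geq1$ and $1\leq u\leq q$. By concavity, the chord of $\widetilde{V}$ over $[z/q,z]$ lies below $V_{j}$ on that interval. Its slope $\zeta$ satisfies
\begin{equation}
0\leq\zeta\leq\frac{v_{j}(i+1)-v_{j}(i-1)}{z-z/q}\leq\frac{3}{z}.
\end{equation}
At the point $1+(z-1)/q$, the chord takes the value
\begin{equation}\label{eq:chord}
\frac{1}{z}\,\ell_{j}(z)+\left(1-\frac{1}{z}\right)\ell_{j}(z/q)+\left(1-\frac{1}{z}\right)\beta q^{1-i}\gamma_{j}(i-1)\,w(u).
\end{equation}
We must show that this value is at least $V_{j+1}(z)$.

As a function of $z\in\mathcal{I}_{i}$, the sum of the first two terms is $\gamma_{j}(i-1)/z$ plus an affine function. By~(\ref{eq:v}), it agrees with $\ell_{j+1}$ at both endpoints of $\mathcal{I}_{i}$. It therefore equals
\begin{equation}
\ell_{j+1}(z)-q^{-i-1}\gamma_{j}(i-1)\,w(u).
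\end{equation}
Since $1-1/z\geq1-1/q$ and $\beta(q-1)-1/q=\beta$, the value~(\ref{eq:chord}) is at least
\begin{equation}
\ell_{j+1}(z)+\beta q^{-i}\gamma_{j}(i-1)\,w(u)\stackrel{(\ref{eq:diag})}{\geq}V_{j+1}(z).
\end{equation}

\subsubsection*{The inequality~(\ref{eq:bell}) for $z<q$}
The case $z=1$ is trivial. For $1<z<q$, we use the chord of the concave function $V_{j}$ over $[1,z]$. Its slope satisfies $0\leq\zeta\leq V_{j}'(1)\leq17/6q\leq3/z$ by~(\ref{eq:num}). Since $V_{j}(1)=0$, its value at $1+(z-1)/q$ is $V_{j}(z)/q$. On $\mathcal{I}_{0}$ we have $\ell_{j+1}=\ell_{j}/q$, and $\gamma_{j+1}(0)=\gamma_{j}(0)/q^{2}$. Hence $V_{j}(z)/q\geq V_{j+1}(z)$, which completes the proof of Lemma~\ref{le:2}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Page} D. N. Page, Phys. Rev. Lett. \textbf{71}, 1291 (1993).
\bibitem{FK} S. K. Foong and S. Kanno, Phys. Rev. Lett. \textbf{72}, 1148 (1994).
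\bibitem{VPO} P. Vivo, M. P. Pato, and G. Oshanin, Phys. Rev. E \textbf{93}, 052106 (2016).
\bibitem{Wei} L. Wei, Phys. Rev. E \textbf{96}, 022106 (2017).
\bibitem{Review} E. Bianchi, L. Hackl, M. Kieburg, M. Rigol, and L. Vidmar, PRX Quantum \textbf{3}, 030201 (2022).
\bibitem{HW} Y. Huang and L. Wei, \emph{Cumulant structures of entanglement entropy}, arXiv:2502.05371.
\bibitem{Gersdorff} G. von Gersdorff, \emph{Revisiting the Page curve and its moments. A combinatorial approach}, arXiv:2606.30941.
\bibitem{NMV} C. Nadal, S. N. Majumdar, and M. Vergassola, J. Stat. Phys. \textbf{142}, 403 (2011).
\bibitem{HS} A. Higuchi and A. Sudbery, Phys. Lett. A \textbf{273}, 213 (2000).
\bibitem{Scott} A. J. Scott, Phys. Rev. A \textbf{69}, 052330 (2004).
\bibitem{FFPP} P. Facchi, G. Florio, G. Parisi, and S. Pascazio, Phys. Rev. A \textbf{77}, 060304(R) (2008).
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory \textbf{44}, 1388 (1998); \textbf{45}, 2361 (1999).
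\bibitem{HGS} F. Huber, O. G\"uhne, and J. Siewert, Phys. Rev. Lett. \textbf{118}, 200502 (2017).
\bibitem{FFMPP} P. Facchi, G. Florio, U. Marzolino, G. Parisi, and S. Pascazio, New J. Phys. \textbf{12}, 025015 (2010).
\bibitem{Lubkin} E. Lubkin, J. Math. Phys. \textbf{19}, 1028 (1978).
\bibitem{ZNSZ} W. Zhang, Y. Ning, F. Shi, and X. Zhang, \emph{Extremal maximal entanglement}, arXiv preprint (2024).
\bibitem{SL} P. Shor and R. Laflamme, Phys. Rev. Lett. \textbf{78}, 1600 (1997).
\bibitem{Burkholder} D. L. Burkholder, Ann. Probab. \textbf{12}, 647 (1984).
\bibitem{GR} L. Gao and C. Rouz\'e, Arch. Ration. Mech. Anal. \textbf{245}, 183 (2022).
\bibitem{Welch} L. R. Welch, IEEE Trans. Inf. Theory \textbf{20}, 397 (1974).
\bibitem{DP} O. C. O. Dahlsten and M. B. Plenio, Quantum Inf. Comput. \textbf{6}, 527 (2006).
\bibitem{SLe} G. Smith and D. Leung, Phys. Rev. A \textbf{74}, 062314 (2006).
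\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, IEEE Trans. Inf. Theory \textbf{44}, 1369 (1998).
\bibitem{KKKS} A. Ketkar, A. Klappenecker, S. Kumar, and P. K. Sarvepalli, IEEE Trans. Inf. Theory \textbf{52}, 4892 (2006).
\bibitem{Taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups} (Heldermann, Berlin, 1992).
\bibitem{Andrews} G. E. Andrews, \emph{The Theory of Partitions} (Addison-Wesley, Reading, MA, 1976).
\end{thebibliography}

\end{document}
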